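\documentclass[prl,twocolumn,amsfonts,amsmath,a4paper]{revtex4}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{An Exact Sum Rule for the Length Scale of the Glass Transition in Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macroscopic relaxation data have so far given the size of the
cooperatively rearranging regions (CRR) of a glass-former only up to an
unknown prefactor, or through an assumed mixing rule. We show that both
can be avoided by resolving the two components of a random copolymer or
a molecular mixture. The composition derivative of the average relaxation
function, divided by the difference between the component functions and
by the thermodynamic factor, is exactly a number of dynamically correlated
units. For independent CRR of a common size it equals that size, whatever
their shape and mixing rule. For any size distribution we derive a sharp
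inequality that bounds the size from both sides. Data on a single component,
in contrast, can never bound it from above. For polymer blends the same two
measurements give the self-concentration and a test of the compactness of CRR.
\end{abstract}
\maketitle

Why liquids and polymer melts slow down so steeply on approaching the glass
transition temperature $T_{\rm g}$ is still unexplained, and much of the
debate concerns a length. Adam and Gibbs (AG) \cite{Adam} attributed the
slowing down to cooperatively rearranging regions (CRR), groups of units that
change configuration together and independently of their surroundings. In
their theory the configurational entropy $S_{\rm c}$ controls both the
relaxation time and the diameter $\xi$ of a compact region:
\begin{equation}
\tau=\tau_0\exp[C/(TS_{\rm c})],\qquad \xi/2=r_c=\alpha S_{\rm c}^{-1/3}.
\label{AG}
\end{equation}
The theory does not supply a reliable value of $\alpha$. Lengths have since
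been estimated from calorimetry \cite{Donth}, from multidimensional NMR close
to $T_{\rm g}$ \cite{Tracht} and from nonlinear dielectric spectroscopy
\cite{Bauer,Albert}. The most general route is that of Berthier et al.
\cite{Berthier,Berthier2}, who showed that the derivative of a relaxation
function with respect to a control parameter is the space integral of a
three-point correlation function and yields a lower bound on dynamic
fluctuations. To turn this integral into a number of units one needs the
amplitude of the correlation function, which is not measured \cite{Dalle}.
Estimates for polymers at $T_{\rm g}$ span about 50 to 500 monomers
\cite{Reynolds}, and a recent survey compares only normalized values because
the absolute ones are uncertain \cite{Loidl}. Whether cooperativity controls
the slowing down at all is disputed \cite{Pica}.

Cangialosi, Alegr\'{\i}a and Colmenero \cite{CAC} proposed an absolute
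calibration based on self-concentration \cite{Chung,Lodge,Kant}. In a blend of
composition $\phi$, chain connectivity raises the concentration around a
segment to $\phi_{\rm eff}=\phi_{\rm s}+(1-\phi_{\rm s})\phi$, where
$\phi_{\rm s}$ decreases with the size of the region. They fitted $\alpha$ to
the relaxation time of one component and obtained $\xi$ between 1 and 3 nm.
Their route assumes Eq.~(\ref{AG}), a linear mixing rule for $S_{\rm c}$, $C$
and $\log\tau_0$, and a sphere centered on the segment. Treatments that include
concentration fluctuations \cite{Zetsche,Shenogin,Shafqat} also have to model
how the relaxation time depends on the local composition.

In this work we remove these assumptions. The key observation is that the
amplitude missing from the three-point method can be measured when the control
parameter is the composition: it is the difference between the relaxation
functions of the two components. We first derive the resulting sum rule, which
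needs no model of the dynamics, and prove that it counts the units of a CRR.
We then bound the size from both sides, show that one component is not enough,
and treat polymer blends. The work is theoretical. The numerical values below
are computed from published parameters or are stated to be illustrative.

Consider a random copolymer with independently drawn monomers, or an
equilibrium mixture of small molecules. Unit $i$ has label $\sigma_i=1$ if it is
of species A and $\sigma_i=0$ if it is of species B, and $\phi$ is the number
fraction of A. Let $c_i(t)$ be a two-time observable of that unit, such as the
reorientation of a bond. Its averages over each species are the normalized
relaxation functions $F_{\rm A}(t)$ and $F_{\rm B}(t)$, which selective
deuteration makes accessible \cite{Chung}. We write
$F=\phi F_{\rm A}+(1-\phi)F_{\rm B}$, and a prime denotes $\partial/\partial\phi$
at fixed temperature and pressure. For the mixture, $a_{\rm A}$ and $a_{\rm B}$
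are the activities. For the copolymer we set $a_{\rm A}=\phi$ and
$a_{\rm B}=1-\phi$. With $\mu=\ln(a_{\rm A}/a_{\rm B})$, both cases obey the
Gibbs-Duhem relations
\begin{equation}
d\ln a_{\rm A}=(1-\phi)\,d\mu,\qquad d\ln a_{\rm B}=-\phi\,d\mu .
\label{GD}
\end{equation}
Hence $S_0\equiv d\phi/d\mu=\phi(1-\phi)/\Gamma$, where
$\Gamma=d\ln a_{\rm A}/d\ln\phi$ is the thermodynamic factor. For the copolymer
$\Gamma=1$, whatever the interactions.

The joint probability of the labels and of a trajectory depends on composition
only through the normalized factor $\exp(\mu\sum_j\sigma_j)$. For the mixture
this is the semi-grand ensemble. For the copolymer it is the weight of a
sequence, since the equilibrium state and dynamics of a given sequence do not
involve $\phi$. Let $G_{ij}$ be the covariance of $c_i$ and $\sigma_j$, and let
a bar denote the average over $i$. Differentiation with respect to $\mu$ gives
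$S_0F'=\overline{\sum_jG_{ij}}$. This is the fluctuation formula of
Ref.~\cite{Berthier2}, known for independent labels as the Margulis-Russo
formula \cite{Russo}. The on-site term is
$\overline{G_{ii}}=\phi F_{\rm A}-\phi F=\phi(1-\phi)(F_{\rm A}-F_{\rm B})$.
Therefore, wherever $F_{\rm A}\ne F_{\rm B}$,
\begin{equation}
N\equiv\frac{F'}{\Gamma\,(F_{\rm A}-F_{\rm B})}
=\frac{\overline{\sum_jG_{ij}}}{\overline{G_{ii}}}.
\label{sum}
\end{equation}
The right side is a correlation function summed over all units and divided by
its own amplitude, that is, a correlation number with no free prefactor.
Equation~(\ref{sum}) holds for any interactions and dynamics. It also holds
with $F$ replaced by any linear functional of $F$, such as the mean relaxation
time.

To connect $N$ with CRR we state the AG picture as two hypotheses. The units are
partitioned into regions. A region holds $n_{\rm A}$ and $n_{\rm B}$ units of
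the two species, so that its size is $n=n_{\rm A}+n_{\rm B}$ and its composition
is $x=n_{\rm A}/n$.

(i) \emph{Cooperativity.} In regions of given content $(n_{\rm A},n_{\rm B})$,
the A and B units have the same mean relaxation function
$f_{n_{\rm A}n_{\rm B}}(t)$, which decreases from 1 to 0.

(ii) \emph{Independence.} This function does not depend on $\phi$, and the
fraction of units found in such regions follows the law of mass action,
\begin{equation}
\nu_{n_{\rm A}n_{\rm B}}=
z_{n_{\rm A}n_{\rm B}}\,a_{\rm A}^{n_{\rm A}}a_{\rm B}^{n_{\rm B}}/Z(\phi),
\label{mass}
\end{equation}
with $z$ independent of $\phi$ and $Z$ a normalization.

The functions $f$ and the weights $z$ are otherwise arbitrary. Shape and
internal structure have been averaged into them, the size may depend on the
composition, and mixing may be non-ideal. Regions formed without regard to the
labels have $z=P_n\binom{n}{n_{\rm A}}$, with $P_n$ any size distribution. The
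entropy criterion of AG with linear mixing is also included. If a random
sequence is cut each time its accumulated entropy reaches a threshold,
Eq.~(\ref{mass}) holds with $z$ equal to $n$ times the number of sequences of
that content which reach the threshold at their last unit.

It is convenient to use $y=\ln t$ and the spectra $g=-\partial F/\partial y$,
$g_{\rm A}$ and $g_{\rm B}$, which are probability densities in $y$. We write
$g_*=-\partial f/\partial y$ for the spectrum of a region, $\E$ for the average
with weights $\nu$, and $X=x-\phi$. Thus $\E X=0$ and $g=\E g_*$. Sizes are
taken to be bounded and spectra to have finite variance.
Equations~(\ref{GD}) and (\ref{mass}) give
\begin{equation}
d\ln\nu/d\mu=nX-b,\qquad b=\E[nX],
\label{score}
\end{equation}
where $b$ is fixed by normalization. Differentiating $\phi=\E x$ and $g=\E g_*$
then yields
\begin{equation}
S_0=\E[nX^2],\qquad S_0\,g'=\E[(nX-b)g_*].
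\label{der}
\end{equation}
By (i), $\phi g_{\rm A}=\E[xg_*]$ and $(1-\phi)g_{\rm B}=\E[(1-x)g_*]$.
Multiplying these by $1-\phi$ and $\phi$ respectively and subtracting gives
\begin{equation}
S_0\Gamma\,(g_{\rm A}-g_{\rm B})=\E[Xg_*].
\label{diff}
\end{equation}
If all regions have the same size, then $b=n\E X=0$. Comparing
Eqs.~(\ref{der}) and (\ref{diff}) and integrating over $y$, we obtain
\begin{equation}
F'(t)=n\,\Gamma\,[F_{\rm A}(t)-F_{\rm B}(t)].
\label{main}
\end{equation}
Thus $N=n$ exactly. The unknown functions $f$ have cancelled, and with them the
AG relation and the mixing rule. The reason is simple: changing the overall
composition acts on all $n$ units of a region, whereas selecting the species of
the observed unit acts on only one. Since a single number must account for all
times, Eq.~(\ref{main}) also tests the hypotheses.

For a distribution of sizes, define
$\langle u\rangle=\E[nX^2u]/S_0$, which is a normalized average by
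Eq.~(\ref{der}). For regions formed without regard to the labels, the mean of
$nX^2$ at fixed $n$ is $\phi(1-\phi)$, and $\langle u(n)\rangle$ is the ordinary
average over units. We claim that, for all real $p$ and $q$,
\begin{equation}
S_0\!\int\!\frac{[pg'+q\Gamma(g_{\rm A}-g_{\rm B})]^2}{g}\,dy
\le\Big\langle\frac{(pn+q)^2}{n}\Big\rangle .
\label{ineq}
\end{equation}
The proof follows the Cram\'er-Rao argument. Put $W=p(nX-b)+qX$. By
Eqs.~(\ref{der}) and (\ref{diff}), the bracket on the left is $\E[Wg_*]/S_0$.
The Cauchy-Schwarz inequality gives $(\E[Wg_*])^2\le g\,\E[W^2g_*]$. Dividing by
$g$ and integrating shows that the left side is at most $\E[W^2]/S_0$. Finally,
$\E[W^2]$ is the variance of $(pn+q)X$, and so is at most
$\E[(pn+q)^2X^2]=S_0\langle(pn+q)^2/n\rangle$. This proves Eq.~(\ref{ineq}).
Both steps are equalities when $b=0$ and regions of different content have
non-overlapping spectra, so the inequality is sharp.

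A practical form involves only moments. Let $L$, $L_{\rm A}$ and $L_{\rm B}$ be
the means of $y$ under the three spectra, let $v$, $v_{\rm A}$ and $v_{\rm B}$
be the variances, and put $\delta L=L_{\rm A}-L_{\rm B}$. Define
\begin{equation}
N=\frac{L'}{\Gamma\,\delta L},\qquad
\eta=\phi(1-\phi)\frac{L'\,\delta L}{v},
\label{Neta}
\end{equation}
and suppose that $N>0$. The integral of $y-L$ times the bracket in
Eq.~(\ref{ineq}) is $pL'+q\Gamma\delta L$. By Cauchy-Schwarz, its square is at
most $v$ times the integral in that equation. Hence
\begin{equation}
\frac{\eta}{N}(pN+q)^2\le p^2\langle n\rangle+2pq+\frac{q^2}{n_{\rm h}},
\label{mom}
\end{equation}
where $n_{\rm h}=\langle1/n\rangle^{-1}$ is the harmonic mean size. The choices
$q=0$ and $p=0$ give
\begin{equation}
\langle n\rangle\ge\eta N,\qquad n_{\rm h}\le N/\eta .
\label{bracket}
\end{equation}
Both limits are measurable. For a common size, $\eta$ is the squared correlation
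coefficient between $x$ and $y$, so the bracket closes as composition comes to
dominate the width of the spectrum. The lower bound is the analogue of that of
Ref.~\cite{Berthier} and does not use cooperativity. The upper bound has, to our
knowledge, no earlier counterpart. It uses only Eq.~(\ref{diff}) and
$S_0=\E[nX^2]$, and thus remains valid when the relaxation of a region depends
on its surroundings.

Equation~(\ref{mom}) also controls the error of $N$ itself. Let
$\epsilon=\langle n\rangle/n_{\rm h}-1$ measure the polydispersity, and let
$\bar n$ be either $\langle n\rangle$ or $n_{\rm h}$. For $p=1$ and $q=-\bar n$
the right side equals $\epsilon\bar n$. Since $(s-1)^2/s\ge\ln^2s$ for $s>0$,
\begin{equation}
|\ln(N/\bar n)|\le\sqrt{\epsilon/\eta}.
\label{err}
\end{equation}
The logarithmic error in a diameter is three times smaller. More can be said for
regions formed without regard to the labels. Each size then obeys
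Eq.~(\ref{main}) separately, with its own splitting $\delta L_n$, so that
$N=\sum_nP_n\,n\,\delta L_n/\sum_nP_n\,\delta L_n$. If the barrier is a sum of
contributions from the units, as AG assumed, and the prefactor does not depend
on the labels, $\delta L_n$ is independent of $n$. Then $N=\langle n\rangle$
exactly, however broad the distribution.

The pure polymer is reached by using B as a dilute tracer that leaves the
partition unchanged. We have
$L'=\delta L+\phi L_{\rm A}'+(1-\phi)L_{\rm B}'$, so that for $\phi\to1$
\begin{equation}
N=1+\frac{L_{\rm A}'}{L_{\rm A}-L_{\rm B}} .
\label{dilute}
\end{equation}
The slope $L_{\rm A}'$ of the majority component is the kind of quantity
measured in Ref.~\cite{CAC}. The only further input is the relaxation time of
the minority component.

Without a mixing rule, this further input cannot be dispensed with. Let each
region consist of $m$ equal, independently labeled pieces. These are monomers in
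a copolymer, or strands of different chains in a blend, for which
$\phi_{\rm s}=1/m$. If $f_k$ is the relaxation function of a region with $k$
pieces of A, then
\begin{equation}
F_{\rm A}=\sum_{k=0}^{m-1}\binom{m-1}{k}\phi^k(1-\phi)^{m-1-k}f_{k+1}.
\label{bern}
\end{equation}
Now take regions of $m+1$ pieces with $\tilde f_0=f_0$ and
\begin{equation}
\tilde f_{k+1}=\frac km f_k+\Big(1-\frac km\Big)f_{k+1},\quad 0\le k\le m .
\label{elev}
\end{equation}
This is the degree elevation of a Bernstein polynomial. It amounts to discarding
at random one of the $m$ pieces other than the observed one. The remaining
pieces are still independently labeled, so $F_{\rm A}$ is unchanged. The
$\tilde f_k$ are admissible relaxation functions, they are monotonic in $k$ if
the $f_k$ are, and they give the same two pure components. By iteration,
\emph{every larger size reproduces exactly the same $F_{\rm A}$ at all times,
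compositions and temperatures}. In the mean-field form
$\tau_{\rm A}=\tau(\phi_{\rm eff})$, a change of $\phi_{\rm s}$ is likewise
absorbed in the function $\tau$. The values of $\alpha$ in Ref.~\cite{CAC} may
well be close to the truth, but they rest on the mixing rule, which the quality
of the fits cannot confirm.

The most likely violation of (i) is an intrinsic difference in mobility between
the species \cite{Chung}. For regions of a common size it can be eliminated.
Suppose that in every region the A spectrum is shifted along $y$ by an unknown
constant $h$. The unshifted spectra obey Eq.~(\ref{main}), which we write as
$\phi g_{\rm A}'+(1-\phi)g_{\rm B}'=K(g_{\rm A}-g_{\rm B})$ with $K=n\Gamma-1$.
Put $d=\delta L-h$. The first moment, and the second moment about the midpoint
of the two unshifted means, give
\begin{align}
Kd&=\phi L_{\rm A}'+(1-\phi)L_{\rm B}',\nonumber\\
K(v_{\rm A}-v_{\rm B})&=\phi v_{\rm A}'+(1-\phi)v_{\rm B}'\nonumber\\
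&\quad+d\,[\phi L_{\rm A}'-(1-\phi)L_{\rm B}'].\nonumber
\end{align}
Eliminating $d$, we find
\begin{multline}
(v_{\rm A}-v_{\rm B})K^2-[\phi v_{\rm A}'+(1-\phi)v_{\rm B}']K\\
=(\phi L_{\rm A}')^2-[(1-\phi)L_{\rm B}']^2 .
\label{shift}
\end{multline}
The variances and slopes in this equation do not depend on $h$. Unless all its
coefficients vanish, it leaves at most two candidates for $n$.

One may ask what $N$ measures when no regions are postulated. Take a finite,
irreducible Markov dynamics with generator
$\mathcal L=\sum_j\lambda_j\mathcal L_j$. Each $\mathcal L_j$ moves unit $j$ and
obeys detailed balance with the same equilibrium measure. The independent labels
affect only the attempt rates, $\lambda_j=\lambda_{\rm A}$ or $\lambda_{\rm B}$.
An observable $O_i$ of zero mean and unit variance has mean relaxation time
$\tau_i=(O_i,\psi_i)$, where $\psi_i=(-\mathcal L)^{-1}O_i$ and the parentheses
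denote the equilibrium scalar product. Differentiating the inverse gives
$\partial\tau_i/\partial\lambda_j=-D_{ij}$, with
$D_{ij}=(\psi_i,-\mathcal L_j\psi_i)\ge0$. For
$\lambda_{\rm A}\to\lambda_{\rm B}$, Eq.~(\ref{sum}) applied to the mean time
therefore becomes $N=\overline{\sum_jD_{ij}}\,/\,\overline{D_{ii}}$. Now
$D_{ij}$ is proportional to the power dissipated at unit $j$ when $O_i$ is
driven slowly. So $N=1$ for independent units, and $N=n$ when $n$ units share
the dissipation equally.

The Glauber chain \cite{Glauber} can be solved at any contrast. Spin $s_i$ flips
at the rate $\frac12\lambda_i[1-\frac12\gamma s_i(s_{i-1}+s_{i+1})]$, where
$\gamma=\tanh2J$ and $J$ is the reduced coupling. The mean spins obey
$\dot s=-\Lambda Hs$, with $\Lambda={\rm diag}(\lambda_i)$ and
$(Hs)_i=s_i-\frac12\gamma(s_{i-1}+s_{i+1})$. The equilibrium correlations are
$\Sigma_{ij}=e^{-|i-j|/\xi_0}$ with $e^{-1/\xi_0}=\tanh J$, and substitution
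shows that $H^{-1}=\Sigma\cosh2J$. Integrating $e^{-\Lambda Ht}\Sigma$ over time
gives
\[
\tau_i=[H^{-1}\Lambda^{-1}\Sigma]_{ii}
=\cosh2J\sum_j\frac{e^{-2|i-j|/\xi_0}}{\lambda_j}.
\]
This is linear in the labels, and so
\begin{equation}
N=\sum_{j=-\infty}^{\infty}e^{-2|j|/\xi_0}=\coth(1/\xi_0)
\label{glauber}
\end{equation}
at every temperature, composition and ratio of unequal rates. For long
correlations $N\simeq\xi_0$: the sum rule returns the correlation length with
prefactor one.

We now turn to ideal polymer blends. Whole chains are labeled independently, and
the regions are cooperative, independent and formed without regard to the
labels. Let chain $c$ occupy a fraction $\theta_c$ of a region. The observed
unit lies on that chain with probability $\theta_c$, so the self-concentration
is $\phi_{\rm s}=\E\sum_c\theta_c^2$. Let $\ell$ be the mean of $y$ for the
region, and let $I_c$ be the change in $\ell$ when chain $c$ is switched from B
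to A, averaged over the other labels. Differentiating the weights of the labels,
and conditioning on the label of the observed unit, give respectively
\begin{equation}
L'=\E\sum_cI_c,\qquad \delta L=\E\sum_c\theta_cI_c .
\label{blend}
\end{equation}
Suppose that $\ell$ is a smooth, strictly increasing and otherwise unknown
function of $x$, and take $\phi=1/2$. The contribution $x_0$ of the other chains
to $x$ then has the same distribution as $1-\theta_c-x_0$. Averaging the two
resulting expressions for $I_c$, we obtain
\[
I_c=\E\int_0^{\theta_c}\!\beta(x_0+u)\,du,\quad
\beta(x)=\frac12\frac{d}{dx}[\ell(x)-\ell(1-x)],
\]
where the average is over $x_0$. Thus $I_c/\theta_c$ lies between the extreme
values of $\beta$. With $\kappa=\max\beta/\min\beta$, Eq.~(\ref{blend}) gives
\begin{equation}
\kappa^{-1}\,\delta L/L'\le\phi_{\rm s}\le\kappa\,\delta L/L' .
\label{phis}
\end{equation}
Any deviation from linear mixing that is symmetric about $x=1/2$, such as a term
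in $x(1-x)$, leaves $\kappa=1$, and then $\phi_{\rm s}=\delta L/L'$ exactly. A
one-sided bound needs no assumption on $\ell$. At any $\phi$ we have
$\E[X^2]=\phi(1-\phi)\phi_{\rm s}$ and $\E[X\ell]=\phi(1-\phi)\delta L$, and the
variance of $\ell$ is at most $v$. Cauchy-Schwarz then gives
$\phi_{\rm s}\ge\phi(1-\phi)\,\delta L^2/v$.

To convert $\phi_{\rm s}$ into a length we assume, as self-concentration models
do, that regions are placed independently of chain conformations. Let
$\omega(\rho)$ be the probability that a point at distance $\rho$ from a unit
lies on the same chain. All units of a CRR relax together, so the observed unit
can lie anywhere in the region $\Omega$, not only at its center. For regions of
volume $V$,
\begin{equation}
\phi_{\rm s}=\E\,\frac1{V^2}\int_\Omega\!\int_\Omega
\omega(|\mathbf r-\mathbf r_1|)\,d\mathbf r\,d\mathbf r_1 .
\label{pair}
\end{equation}
By the Riesz rearrangement inequality \cite{Lieb}, for strictly decreasing
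$\omega$ this double integral is largest at fixed $V$ for a ball, and only for a
ball. Below the Kuhn length $l_{\rm k}$ the chain is approximated by a straight
strand of cross section $l_{\rm p}l_{\rm k}$, where $l_{\rm p}$ is the packing
length. Then $\omega=l_{\rm p}l_{\rm k}/(2\pi\rho^2)$, and a centered sphere
gives the usual formula $\phi_{\rm s}=3l_{\rm p}l_{\rm k}/(2\pi r_c^2)$
\cite{Kant,Cangialosi}. The distance between two points of a unit ball has
density $3\rho^2(1-3\rho/4+\rho^3/16)$ on $[0,2]$, so the mean of $\rho^{-2}$
in a ball of radius $R$ is $9/(4R^2)$. Hence, for regions of any shape with
$V=4\pi R^3/3$,
\begin{equation}
Q\equiv\frac{8\pi R^2\phi_{\rm s}}{9\,l_{\rm p}l_{\rm k}}\le1,
\quad\text{that is,}\quad R\le\frac{\sqrt3}{2}\,r_c .
\label{shape}
\end{equation}
In this approximation the centered sphere overestimates the volume by a factor
of at least $(4/3)^{3/2}\approx1.54$. Moreover, Eq.~(\ref{main}) gives $V$
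independently of shape. If a copolymer and a blend of the same two monomers have
the same regions, then $Q$ is measurable and equals one only for spheres.
Compactness can thus be tested instead of assumed.

Table~\ref{tab} applies Eq.~(\ref{shape}) to the four polymers of
Ref.~\cite{CAC}. We computed
$S_{\rm c}(T_{\rm g})$ by integrating the linear excess heat capacity tabulated
there from the Kauzmann temperature, and $r_c$ from the fitted $\alpha$. The
entries inherit the mixing rule of that work. The straight-strand approximation
is least accurate for the last polymer, whose regions exceed $l_{\rm k}$.

\begin{table}[tbh]
\begin{center}
\begin{tabular}{lcccc}
 & PVME & PVAc & PS & PoClS\\
\hline
$S_{\rm c}$ (J\,mol$^{-1}$K$^{-1}$) & 6.50 & 8.02 & 5.89 & 5.94\\
$2r_c$ (nm) & 1.15 & 1.70 & 2.16 & 2.65\\
$\phi_{\rm s}$ & 0.51 & 0.42 & 0.29 & 0.18\\
upper limit on $2R$ (nm) & 0.99 & 1.47 & 1.87 & 2.29\\
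\hline
\end{tabular}
\end{center}
\caption{Values at $T_{\rm g}$ computed from the parameters of Ref.~\cite{CAC}
for poly(vinyl methyl ether), poly(vinyl acetate), polystyrene and
poly(o-chlorostyrene). The last row holds for regions of any shape.}
\label{tab}
\end{table}

Poly(vinyl acetate) shows how the present route could decide between published
estimates. With a monomer volume of about 0.12 nm$^3$, Table~\ref{tab} allows at
most about 14 monomers per region. The heterogeneity length of 3.7 nm from NMR
at $T_{\rm g}+10$ K \cite{Tracht,Berthier}, if read as the diameter of a CRR,
corresponds to about 220. Consider, for illustration, a random copolymer at
$\phi=1/2$ whose relaxation time changes by ten decades per unit of $\phi$.
Equation~(\ref{main}) predicts a splitting between the components of 0.7 decades
in the first case and 0.05 decades in the second. To gauge the bounds, take
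$n=14$, $\ell$ linear in $x$, and regions that relax as stretched exponentials
of exponent $1/2$. Composition contributes 9.5 to $v$ and the intrinsic width
contributes $2\pi^2/3\approx6.6$, so $\eta\approx0.59$. From such data
Eq.~(\ref{bracket}) would give $\langle n\rangle\ge8$ and $n_{\rm h}\le24$,
limits that lie within 20\% of the true diameter, with no knowledge of the
mixing rule or of the size distribution. These measurements remain to be made.
They call for single-unit relaxation functions, such as those from deuteron NMR,
since dielectric spectra also contain cross-correlations.

To summarize, the difference between the relaxation functions of two components
supplies the calibration that macroscopic measures of cooperativity have lacked.
It turns the composition derivative into an exact correlation number for any
equilibrium dynamics. Under the two hypotheses that define CRR, this number
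equals their size when they have a common size, and otherwise lies at the
geometric center of rigorous lower and upper bounds. Neither the configurational
entropy, nor a mixing rule, nor a shape enters. Because the size is obtained
separately at each temperature, the AG prediction $n\propto1/S_{\rm c}$ can be
tested instead of being used as an input.

\end{document}
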